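\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,text={140mm,220mm},centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cT{\mathcal{T}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}
\def\Bl{B\ell}
\def\sm{\smallsetminus}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\sign{sign}
\DeclareMathOperator\lk{lk}

\begin{document}

\title[Bipolar knots with arbitrary Alexander polynomial]{Bipolar knots with arbitrary Alexander polynomial and the failure of primary decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

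\begin{abstract}
For every $n\ge0$ and every nontrivial polynomial which is the Alexander polynomial of a slice knot, we construct infinitely many topologically slice $n$-bipolar knots with that Alexander polynomial. They are linearly independent modulo the subgroup generated by the $(n+1)$-bipolar knots and by all knots whose Alexander polynomial misses some irreducible factor of the given one. Consequently every primary part of the smooth concordance group of topologically slice knots, and of each graded quotient of its bipolar filtration, has infinite rank, and none of these groups admits a left or right primary decomposition. This answers questions of Cha and disproves his conjecture on right primary decomposability.

The main tool is an inequality for twisted correction terms, which is obtained from an infinite metabelian cover of a 4-manifold.
\end{abstract}

\maketitle

\section{Introduction}

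Let $\cC$ be the smooth knot concordance group and $\cT$ the subgroup of topologically slice knots. By work of Freedman \cite{FQ}, $\cT$ contains all knots with trivial Alexander polynomial, and Hedden, Livingston, and Ruberman \cite{HLR} showed that it has infinite rank modulo these knots. Cochran, Harvey, and Horn \cite{CHH} defined the subgroups $\cB_n\subset\cC$ of \emph{$n$-bipolar} knots (see Definition~\ref{def:bipolar}). The groups $\cT_n:=\cT\cap\cB_n$ form the \emph{bipolar filtration}
\[
\cT\supset\cT_0\supset\cT_1\supset\cT_2\supset\cdots .
\]
Each $\cT_n/\cT_{n+1}$ has infinite rank. This is due to Cochran and Horn \cite{CH} for $n=0$, to M.~H.~Kim, S.-G.~Kim, and T.~Kim \cite{KKK} for $n=1$, and to Cha and M.~H.~Kim \cite{CK} for $n\ge2$.

Cha \cite{Cha} proposed to split these groups along the factors of Alexander polynomials. Put $\Lambda:=\Q[t^{\pm1}]$ and $\bar f(t):=f(t^{-1})$. Let $\cG$ be $\cT$ or $\cT_n/\cT_{n+1}$, and let $\lambda\in\Lambda$ be an irreducible factor of the Alexander polynomial of some knot. Denote by $\cG_1$, $\cG_\lambda$, and $\cG^\lambda$ the subgroups of $\cG$ represented by knots $K$ whose Alexander polynomial $\Delta_K$ is trivial, a power of $\lambda\bar\lambda$, and coprime to $\lambda$, respectively. There are natural maps
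\[
\Phi_L\colon\bigoplus_\lambda\cG_\lambda/\cG_1\longrightarrow\cG/\cG_1,
\qquad
\Phi_R\colon\cG/\cG_1\longrightarrow\bigoplus_\lambda\cG/\cG^\lambda,
\]
where $\lambda$ is taken up to units and conjugation. Questions~1.1 and~1.2 of \cite{Cha} ask whether $\Phi_L$ and $\Phi_R$ are isomorphisms, whether the \emph{primary parts} $\cG_\lambda/\cG_1$ and $\cG/\cG^\lambda$ are nonzero for every $\lambda$, and whether the natural map between the two primary parts is an isomorphism. For $\cG=\cT$, Cha conjectured that $\Phi_R$ is an isomorphism.

The known results on $\cG/\cG^\lambda$ concern the linear polynomials $\lambda=(m+1)t-m$ with $m\geq1$. For these, both primary parts have infinite rank when $\cG=\cT$ or $n\ge2$ \cite{Cha}, and when $n=1$ and $m$ is odd \cite[Theorem~1.2]{KKK}. Livingston \cite{Liv21} disproved a strong form of the surjectivity of $\Phi_L$ for $\cT$, in which the summands may only involve factors of the original polynomial, and he left surjectivity itself open. We answer all of the questions above.

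\begin{theorem}\label{thm:primary}
Let $\cG$ be $\cT$, or $\cT_n/\cT_{n+1}$ for any $n\ge0$.
\begin{enumerate}
\item For every $\lambda$, the image and the cokernel of $\cG_\lambda/\cG_1\to\cG/\cG^\lambda$ both have infinite rank. In particular, all primary parts have infinite rank.
\item The cokernels of $\Phi_L$ and $\Phi_R$ have infinite rank.
\end{enumerate}
\end{theorem}

We do not determine whether these maps are injective.

Theorem~\ref{thm:primary} comes from a single independence statement. For a knot $L$, let $h_L\in\Lambda$ generate the annihilator of the rational Alexander module of $L$. It divides $\Delta_L$ and equals $\bar h_L$ up to a unit. For $f\in\Lambda$, let $\cC(f)\subset\cC$ be the subgroup generated by all knots $L$ such that $f$ does not divide $h_L$. Thus $\cC(f)$ contains every knot whose Alexander polynomial is coprime to at least one irreducible factor of $f$.

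\begin{theorem}\label{thm:main}
Let $n\ge0$, and let $f\in\Z[t^{\pm1}]$ be a nonunit with $f(1)=1$. There are knots $K_1,K_2,\ldots$ in $\cT_n$, all with Alexander polynomial $f\bar f$, which are linearly independent in $\cC/(\cB_{n+1}+\cC(f))$.
\end{theorem}

By the Fox--Milnor condition, every nontrivial Alexander polynomial of a topologically slice knot occurs here. For knots which are not required to be topologically slice, T.~Kim \cite{Kim} had obstructed concordance to knots with coprime Alexander polynomial for all such polynomials.

\begin{proof}[Proof of Theorem~\ref{thm:primary}]
By the Gauss lemma we may scale $\lambda$ to have integer coefficients and $\lambda(1)=1$. Theorem~\ref{thm:main} with $f=\lambda$ shows that the image in (1) has infinite rank. Choose another such irreducible $\lambda'$, not associate to $\lambda$ or $\bar\lambda$. By Theorem~\ref{thm:main} with $f=\lambda\lambda'$, the group $\mathcal H:=\cG/(\cG^\lambda+\cG^{\lambda'})$ has infinite rank. Each subgroup $\cG_{\lambda''}$ lies in $\cG^\lambda$ or in $\cG^{\lambda'}$, so $\mathcal H$ is a quotient both of the cokernel in (1) and of the cokernel of $\Phi_L$. Finally, the difference of the $\lambda$- and $\lambda'$-coordinates maps the cokernel of $\Phi_R$ onto $\mathcal H$.
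\end{proof}

As in \cite{CHH,CK,Cha,KKK}, our knots are satellites with two companions, one detected by von Neumann $\rho$-invariants and the other by Heegaard Floer homology. Those papers estimate $d$-invariants of prime power cyclic branched covers of particular genus one knots. In general such covers need not see the Alexander module at all: if $f$ is the 30th cyclotomic polynomial, they are all homology spheres \cite{Liv02}. We use the following theorem instead. Here $M(D)$ is the zero surgery on a knot $D$, $M_p(D)$ is its $p$-fold cyclic cover, and $\delta=4\underline d+2b_1$ is the twisted correction term of Behrens and Golla (see Subsection~\ref{sub:delta}).

\begin{theorem}\label{thm:smooth}
Let $Z$ be a compact connected smooth $4$-manifold with $\partial Z=\bigsqcup_jM(D_j)$, where $D_j$ is a knot with trivial Alexander polynomial and meridian $\mu_j$. Let $\epsilon\colon\pi_1(Z)\to\Z$ be an epimorphism, trivial on $\partial Z$, such that $H_1(Z;\Lambda)$ is a torsion module. Suppose that $w_2(Z)$ is dual to a closed oriented, possibly disconnected, surface $S\subset\operatorname{int}Z$ on which $\epsilon$ is trivial, and that
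\[
S\cdot S=\sign(Z)=-\chi(Z).
\]
Then for every $\Lambda$-homomorphism $\psi\colon H_1(Z;\Lambda)\to\Q(t)/\Lambda$ and all sufficiently large primes~$p$,
\begin{equation}\label{eq:smooth}
\frac1p\sum_{\psi(\mu_j)\ne0}\delta(M_p(D_j))+\sum_{\psi(\mu_j)=0}\delta(M(D_j))\ge0.
\end{equation}
\end{theorem}

The covers in its proof are of the kind used by Casson and Gordon \cite{CG}. Obtaining smooth obstructions from periodic 4-manifolds goes back to Taubes \cite{Tau}, and Kang, Park, and Taniguchi \cite{KPT} recently derived asymptotic invariants from cyclic covers using real Seiberg--Witten theory.

The second ingredient deals with summands $L_1,\ldots,L_k$ from $\cC(f)$, about which we know almost nothing. We cancel them by gluing $2^k$ 4-manifolds along the edges of a cube. This is related to the idea of S.-G.~Kim and Livingston \cite{KL,Liv21} that an invariant of a decomposable class is additive over primary components.

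The examples of \cite{CK,Cha,KKK} have genus one. Theorem~\ref{thm:main} shows that knots of bounded genus do not generate any of the graded quotients.

\begin{theorem}
For all $n,g\ge0$, the group $\cT_n$ has infinite rank modulo the subgroup of $\cC$ generated by $\cB_{n+1}$ and all knots of genus at most $g$.
\end{theorem}
\begin{proof}
A knot $L$ of genus at most $g$ has $\deg h_L\le2g$, so it lies in $\cC(f)$ for $f=(2-t)^{2g+1}$.
\end{proof}

Section~\ref{sec:tools} collects background and proves Theorem~\ref{thm:smooth}, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Manifolds are oriented. We write $U$ for the unknot and $-K$ for the reversed mirror image of $K$, so that $M(-K)=-M(K)$.

\section{The bipolar filtration, $\rho$-invariants and twisted correction terms}\label{sec:tools}

\subsection{The bipolar filtration}
We write $G^{(n)}$ for the $n$th derived subgroup of a group~$G$.

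\begin{definition}[{\cite[Definition~5.1]{CHH}}]\label{def:bipolar}
An \emph{$n$-negaton} for a knot $K$ is a compact connected smooth 4-manifold $V$ with $\partial V=M(K)$ such that
\begin{enumerate}
\item $H_1(M(K))\to H_1(V)$ is an isomorphism and a meridian normally generates $\pi_1(V)$;
\item a basis of $H_2(V)$ is given by disjoint closed connected embedded surfaces of self-intersection $-1$ whose fundamental groups map into $\pi_1(V)^{(n)}$.
\end{enumerate}
With $+1$ in place of $-1$, $V$ is an \emph{$n$-positon}. The knot is \emph{$n$-negative} or \emph{$n$-positive} accordingly, and \emph{$n$-bipolar} if it is both.
\end{definition}

Condition (1) gives $b_1(V)=1$ and $b_3(V)=0$, so $\chi(V)=b_2(V)$. We need the following case of \cite[Proposition~3.3]{CHH}.

\begin{lemma}\label{lem:satellite}
A winding number zero satellite with slice pattern knot and $n$-positive companion is $(n+1)$-positive. The same holds with ``negative'' in place of ``positive''.
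\end{lemma}

\subsection{Von Neumann $\rho$-invariants}
Let $\Gamma$ be a poly-torsion-free-abelian (PTFA) group and $\cK$ the skew field of fractions of $\Q\Gamma$. Let $\rho_0(J)$ be the $\rho$-invariant of $M(J)$ for the abelianization map. It is the average of the Levine--Tristram signature function of $J$. The following facts are standard.
\begin{itemize}
\item[(R1)] If $Y$ is a compact connected manifold with $H_1(Y)\cong\Z$ and $\pi_1(Y)\to\Gamma$ is nontrivial, then $H_0(Y;\cK)=H_1(Y;\cK)=0$. In particular, if $Y=M(K)$ then $Y$ is $\cK$-acyclic \cite[Propositions~2.9 and~2.11]{COT1}.
\item[(R2)] If $X$ is a compact topological 4-manifold and $\phi\colon\pi_1(X)\to\Gamma$, then $\rho(\partial X,\phi)=\sign^{(2)}_\Gamma(X)-\sign(X)$. The $L^2$-signature is at least $-\dim H_2(X;\cK)$, with equality if the intersection form over $\cK$ is represented by minus the identity matrix \cite[Section~5]{COT1}.
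\item[(R3)] For each closed 3-manifold $M$, $|\rho(M,\phi)|$ is bounded independently of $\Gamma$ and $\phi$ \cite{ChG}.
\item[(R4)] Let $K$ be a winding number zero satellite with pattern knot $K'$ and companion $J$. If $\phi\colon\pi_1(M(K))\to\Gamma$ has infinite cyclic image on the exterior of $J$, then $\rho(M(K),\phi)=\rho(M(K'),\phi')+\rho_0(J)$ for an induced homomorphism $\phi'$ \cite[Lemma~2.3]{CHL}.
\end{itemize}

\subsection{Twisted correction terms and metabelian covers}\label{sub:delta}
For a closed connected 3-manifold $Y$ with a torsion Spin$^c$ structure $\ft$, Behrens and Golla \cite{BG} define $\underline d(Y,\ft)\in\Q$ and put $\delta(Y,\ft):=4\underline d(Y,\ft)+2b_1(Y)$. We omit $\ft$ when it is unique, and we sum over components when $Y$ is disconnected. The invariant $\delta$ is additive under connected sum and equals $4d$ on homology spheres, and $\delta(M(K))=4d(S^3_{-1}(K))$ \cite[Proposition~3.7 and Example~3.9]{BG}. Since $d(S^3_1(K))=-2V_0(K)$ \cite{NW}, we have
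\begin{equation}\label{eq:V0}
\delta(M(K))=8V_0(-K),\qquad\delta(S^3_1(K))=-8V_0(K).
\end{equation}

Let $(W,\fs)$ be a smooth negative semidefinite Spin$^c$ cobordism between connected torsion Spin$^c$ manifolds $(Y,\ft)$ and $(Y',\ft')$, with $H_1(Y;\Q)\to H_1(W;\Q)$ injective. Then \cite[Theorem~4.1]{BG} states that
\begin{equation}\label{eq:cobordism}
c_1(\fs)^2+b_2^-(W)\le\delta(Y',\ft')-\delta(Y,\ft).
\end{equation}
Hence, if $W$ is any compact smooth negative semidefinite 4-manifold and $\fs$ is torsion on $\partial W$, then
\begin{equation}\label{eq:filling}
c_1(\fs)^2+b_2^-(W)\le\delta(\partial W,\fs|_{\partial W}).
\end{equation}
Neither $W$ nor $\partial W$ need be connected here. Indeed, in each component of $W$ we can drill out arcs joining the boundary components, remove a ball, and apply \eqref{eq:cobordism} with $Y=S^3$.

If $\Delta_D=1$, then $M(D)$ bounds a compact topological 4-manifold $F(D)\simeq S^1$ whose fundamental group is generated by the meridian \cite[Section~11.7]{FQ}. Moreover $H_1(M_p(D))\cong\Z$ for all $p$.

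\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $X:=Z\cup\bigcup_j-F(D_j)$. This is a closed topological manifold with $\sign(X)=\sign(Z)$ and $\chi(X)=\chi(Z)$, so $\chi(X)+\sign(X)=0$. The map $\epsilon$ extends over $X$, trivially on each $F(D_j)$. Let $X_\infty$ be the associated infinite cyclic cover. Since $M(D_j)\to F(D_j)$ is an isomorphism on $H_0$ and $H_1$, we have $H_1(X_\infty)\cong H_1(Z;\Z[t^{\pm1}])$.

\smallskip\noindent\emph{Step 1: choice of a cover.}
The finitely generated module $H_1(X_\infty)$ is annihilated by a nonzero integer polynomial. If $k$ is the product of its two extreme coefficients, then $H_1(X_\infty)\otimes\Z[1/k]$ is finitely generated over $\Z[1/k]$. The image $H$ of $H_1(X_\infty)$ under $\psi$ is torsion-free as an abelian group, so $H\otimes\Z[1/k]$ is free of finite rank. Therefore every sufficiently large prime $p$ has the following properties: $H_1(X_\infty;\Z_p)$ is finite, $G:=H/pH$ is a finite $p$-group, and each nonzero $\psi(\mu_j)$ has order $p$ in $G$. Fix such a prime.

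Let $\widetilde X\to X_\infty$ be the associated $G$-cover. Since $H_1(X_\infty)\to G$ is a module map, $\widetilde X\to X$ is regular. Choose a deck transformation $\tau$ covering $t$. For $q\ge1$, the quotient $X_q:=\widetilde X/\langle\tau^q\rangle$ is a connected cover of $X$ of degree $q|G|$.

\smallskip\noindent\emph{Step 2: $\widetilde X$ is negative semidefinite.}
As $G$ is a $p$-group, the $G$-module $\Z_p[G]$ has a filtration whose successive quotients are trivial modules $\Z_p$. Hence $\dim H_1(\widetilde X;\Z_p)\le|G|\dim H_1(X_\infty;\Z_p)$. Since $\widetilde X\to X_q$ is an infinite cyclic cover, $b_1(X_q)\le\dim H_1(\widetilde X;\Z_p)+1$. Euler characteristic and signature are multiplicative in finite covers of closed topological manifolds \cite{Sch}, so
\[
0=\chi(X_q)+\sign(X_q)=2-2b_1(X_q)+2b_2^+(X_q).
\]
Thus $b_2^+(X_q)$ is bounded independently of $q$. A class of positive square in $H_2(\widetilde X)$ would be carried by a relatively compact open set. For large $q$, arbitrarily many translates of that set embed disjointly in $X_q$, contradicting the bound.

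\smallskip\noindent\emph{Step 3: cutting the cover.}
Choose a smooth map $Z\to\R/\Z$ which induces $\epsilon$, equals $\frac12$ near $\partial Z\cup S$, and has $0$ as a regular value. On the preimage $\widetilde Z\subset\widetilde X$ of $Z$ it lifts to a proper map $\theta\colon\widetilde Z\to\R$ with $\theta\circ\tau=\theta+1$. Put $Y:=\theta^{-1}(0)$ and $Z_q:=\theta^{-1}[0,q]$. The compact smooth manifold $Z_q$ is negative semidefinite by Step~2. Its boundary consists of $-Y$, a copy of $Y$, and for each $j$ either $q|G|/p$ copies of $M_p(D_j)$ or $q|G|$ copies of $M(D_j)$, according as $\psi(\mu_j)\ne0$ or $\psi(\mu_j)=0$.

We recover $X_q$ from $Z_q$ by identifying the two copies of $Y$ and attaching finite covers of the $-F(D_j)$, which are homotopy circles. By Novikov additivity,
\[
b_2^-(Z_q)=-\sign(Z_q)=-\sign(X_q)=-q|G|\sign(Z).
\]
Choose a Spin$^c$ structure on $Z$ whose first Chern class is dual to $S$, and let $\fs$ be its pullback to $Z_q$. Then $c_1(\fs)$ is dual to $q|G|$ disjoint lifts of $S$, all in the interior of $Z_q$. So $c_1(\fs)^2=q|G|\sign(Z)$, and $\fs$ is torsion on $\partial Z_q$. On both copies of $Y$ it restricts to the same structure $\ft$, which does not depend on $q$. If $\Sigma$ denotes the left side of \eqref{eq:smooth}, then \eqref{eq:filling} reads
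\[
0\le\delta(Y,\ft)+\delta(-Y,\ft)+q|G|\,\Sigma .
\]
Letting $q\to\infty$ gives $\Sigma\ge0$.
\end{proof}

\subsection{A Whitehead double}
From now on, $D$ is the untwisted positive Whitehead double of $T:=T_{2,7}\#-T_{3,4}$.

\begin{lemma}\label{lem:D}
The knot $D$ has trivial Alexander polynomial and satisfies the following.
\begin{enumerate}
\item $D$ is $n$-positive for all $n$.
\item $\delta(M(D))=\delta(M(-D))=0$.
\item $\delta(M_p(D))<0$ for all $p\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O\cup\gamma$ be the Bing double of $T$. Both components are unknotted, and $+1$ surgery on $\gamma$ turns $O$ into $D$. Thus $M(D)$ bounds the manifold $V$ obtained from $S^1\times B^3$ by attaching a $+1$-framed 2-handle along $\gamma\subset M(O)$, and $\pi_1(V)\cong\Z$. The components of a Bing double bound disjoint Seifert surfaces \cite[Proposition~1.1]{Cim}. Capping off the one for $\gamma$ gives a generator of $H_2(V)$ of square $+1$ whose fundamental group maps trivially to $\pi_1(V)$. This proves (1).

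For (2) we argue as in \cite[Lemma~3.1]{KKK}. The Ozsv\'ath--Szab\'o invariant of $T$ is $\tau(T)=3-3=0$, so $\tau(D)=0$ by \cite[Theorem~1.5]{Hed}. A genus one knot with $\tau=0$ is $\nu^+$-equivalent to the unknot \cite[Theorem~1.2]{Sato}. Hence $V_0(D)=V_0(-D)=0$, and \eqref{eq:V0} applies.

For (3), the manifold $M_p(D)$ is obtained by $+1$ surgery on the lifts $\gamma_1,\ldots,\gamma_p$ of $\gamma$ in $M_p(O)=S^1\times S^2$, and these lifts bound disjoint surfaces. The curve $\gamma$ meets a spanning disk of $O$ in two points, so $\gamma_1$ misses some lift of that disk and lies in a 3-ball. Its knot type is $T\#T^r$, where $T^r$ is the reverse of $T$. Indeed, two lifts of the axis of the Bing doubling pattern are oppositely oriented meridians of $\gamma_1$, and the others are split from it (see \cite{CLR}).

Undoing the surgeries on $\gamma_2,\ldots,\gamma_p$ gives a cobordism from $M_p(D)$ to $(S^1\times S^2)\#S^3_1(T\#T^r)$. Its intersection form is $\langle0\rangle\oplus(p-1)\langle-1\rangle$, and the inclusion of $M_p(D)$ is an isomorphism on $H_1$. Apply \eqref{eq:cobordism} with $c_1(\fs)$ dual to the sum of the $p-1$ basis classes of square $-1$. By \eqref{eq:V0},
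\[
\delta(M_p(D))\le-8V_0(T\#T^r).
\]
A knot with $V_0=0$ has $\nu^+=0$ and hence $\Upsilon(1)\ge0$ \cite[Proposition~4.7]{OSS}. Since $\Upsilon_{T_{2,7}}(1)=-3$ and $\Upsilon_{T_{3,4}}(1)=-2$, we have $\Upsilon_{T\#T^r}(1)=-2$. Therefore $V_0(T\#T^r)>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Construction of the knots}
For $i=1,2,3$, let $x_i$ be the standard generator of the four-strand pure braid group in which the fourth strand encircles the $i$th. Consider a word in the $x_i$. Deleting the fourth strand makes the braid trivial, and deleting the $i$th strand sets $x_i=1$. In the closure of the braid, the fourth component represents the same word in the meridians of the other three.

Write $f=\sum_kf_kt^k$, and let $O\cup a\cup\eta\cup b$, in the order of the strands, be the closure of
\[
[x_1,x_3]\cdot\prod_kx_1^k\,x_2^{f_k}\,x_1^{-k}.
\]
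Since $f(1)=1$, this link has the following properties.
\begin{itemize}
\item[(L1)] $O\cup a\cup\eta$ and $O\cup b$ are trivial links.
\item[(L2)] $a\cup b\cup\eta$ is the split union of a Hopf link $a\cup b$ and an unknot $\eta$.
\end{itemize}
Let $\alpha$ and $\beta$ be meridians of $a$ and $b$. For $m\in\{0,1\}$, surgery on $a$ and $b$ with framings $m$ and $0$ yields $S^3$, and $O$ becomes a knot $R=R_{f,m}$. By (L2), $\alpha$ is parallel to the surgery slope of $b$ once $O$ is ignored. So $\alpha\cup\eta$ is a trivial link in the new $S^3$, with unchanged zero framings. Both of its components have linking number zero with $R$. Let $R(J,J')$ be the satellite of $R$ with companions $J$ and $J'$ along the axes $\alpha$ and $\eta$, respectively. In the surgery diagram, the first operation ties $J$ into $a$.

In the infinite cyclic cover of $M(O)$, Fox calculus shows that the equivariant linking numbers of $b$ with $a$ and with $\eta$ are $f$ and $t-1$, up to units. By (L1), all other equivariant linking and self-linking numbers of the zero-framed curves $a$, $b$, $\eta$ vanish. Winding number zero satellite operations preserve the Alexander module, so
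\begin{equation}\label{eq:module}
H_1(M(R(J,J'));\Z[t^{\pm1}])=\langle\alpha,\beta\mid f\alpha=0,\ m\alpha+\bar f\beta=0\rangle,
\end{equation}
and $\eta=(t-1)\beta$ up to a unit. Thus the Alexander polynomial is $f\bar f$, and rationally $\alpha$ generates a submodule isomorphic to $\Lambda/(f)$. Since $t-1$ acts invertibly, $\alpha$ and $\eta$ generate the module, and $\eta$ alone does so if $m=1$.

\begin{lemma}\label{lem:slice}
\leavevmode
\begin{enumerate}
\item $R(J,U)$ is slice. If $m=0$, then $R(U,D)$ is also slice.
\item $K=R(J,D)$ is topologically slice. Moreover $M(K)$ bounds a topological homology circle $W$, with $H_1(W)$ generated by the meridian, such that $H_1(W;\Lambda)=H_1(M(K);\Lambda)/\langle\alpha\rangle$. The manifold $W$ is smooth outside a copy of $F(D)$ in its interior, and the meridian of $D$ in $\partial F(D)$ is homotopic to $\eta$ in the smooth part.
\end{enumerate}
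\end{lemma}

\begin{proof}
In the diagram of $R(J,U)$, regard $b$ as a dotted circle and attach a 2-handle along $a$. The handles cancel by (L2), giving $B^4$. Since $O\cup b$ is trivial, $O$ bounds a disk missing the handles. The exterior $W'$ of this disk is obtained by dotting $O$ as well, so its Alexander module is $\langle\beta\mid\bar f\beta=0\rangle$, the quotient of \eqref{eq:module} by $\alpha$. In the diagram of $R(U,D)$, the link $O\cup a$ is still trivial and $a\cup b$ is still a Hopf link, because $\eta$ is split from each of them. If $m=0$, we can therefore exchange the roles of $a$ and $b$. This proves (1).

The knot $K$ is topologically slice because $R(J,U)$ and $D$ are. Form $W$ by gluing $F(D)$ to $W'$, identifying the surgery solid torus in $M(D)$ with a tubular neighborhood of $\eta$. Then $\partial W=M(K)$, and $W'\to W$ is a homotopy equivalence. Removing a boundary collar from $F(D)$ gives the required interior copy.
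\end{proof}

The next lemma is needed only for $n=0$. Knots of this kind with nonzero signature go back to Akbulut \cite{Akb}. We give a construction because the sign matters.

\begin{lemma}\label{lem:J}
For each $k\ge1$ there is a knot $J$ with $\rho_0(J)=-\frac43k$ such that $S^3_1(J)$ bounds a smooth contractible $4$-manifold.
\end{lemma}

\begin{proof}
Begin with the split union of a Hopf link $O\cup O'$ and a trivial link $\bigcup_{l=1}^k(c_l\cup c_l')$. Choose $k$ disjoint balls, the $l$th meeting the link in four parallel arcs of $c_l$, $O$, $O'$, $c_l'$, and insert the braid $[[x_1,x_2],x_3]$ in each. Deleting any one of these four components undoes the insertion. Hence $+1$ surgery on all $c_l$ and $c_l'$ yields $S^3$, and in it $O$ and $O'$ are unknots with linking number $\pm1$ and unchanged framings. Let $J$ be the image of $O$ after a further $-1$ surgery on $O'$. Then $S^3_1(J)$ is the $(0,-1)$ surgery on $O\cup O'$, and dotting $O$ exhibits it as the boundary of a contractible manifold.

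Now do the surgery on $O'$ first. Then $O$ stays unknotted, and the meridians of $O$ and $O'$ each generate the first homology of its complement. So $M(J)$ bounds $S^1\times B^3$ with $+1$-framed 2-handles attached along all $c_l$ and $c_l'$. By the deletion property and Fox calculus, the intersection form over $\Z[t^{\pm1}]$ is a sum of $k$ blocks $\left(\begin{smallmatrix}1&u\\\bar u&1\end{smallmatrix}\right)$, with $u=(t-1)^2$ up to a unit. At $t=\omega\in S^1$, a block has signature $2$ if $|\omega-1|<1$. It has signature $0$ if $|\omega-1|>1$, which holds on two thirds of the circle. By (R2), $\rho_0(J)=\frac23k-2k$.
\end{proof}

Let $Q$ be the satellite operator $Q(J):=R_{2-t,1}(U,J)$. Its pattern knot is slice, and its axis generates the nonzero rational Alexander module of $Q(J)$. It plays the role of the stevedore pattern in \cite{CK}. Put $n':=\max(n,1)$, and let $R:=R_{f,m}$ with $m=0$ if $n\ge1$ and $m=1$ if $n=0$. By (R3), there is a constant $c$ bounding the absolute values of all $\rho$-invariants of $M(R(Q^{n'-1}(U),D))$. Choose a positive integer $N$ with
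\[
\kappa:=\tfrac43N>3c.
\]
If $n\ge1$, let $J_i$ be the connected sum of $Ni$ left-handed trefoils, so that $\rho_0(J_i)=\kappa i$. If $n=0$, let $J_i$ be given by Lemma~\ref{lem:J} with $k=Ni$, so that $\rho_0(J_i)=-\kappa i$. Define
\[
K_i:=R(Q^{n'-1}(J_i),D)\qquad(i\ge1).
\]

\begin{lemma}
Each $K_i$ has Alexander polynomial $f\bar f$ and lies in $\cT_n$.
\end{lemma}

\begin{proof}
Only bipolarity remains to be shown. Viewing $K_i$ as a satellite of $D$, we see that it is $n$-positive by Lemmas~\ref{lem:satellite}, \ref{lem:D}, and~\ref{lem:slice}. If $n\ge1$, then $J_i$ is $0$-negative \cite[Proposition~3.1]{CHH} and $R(U,D)$ is slice, so $n$ applications of Lemma~\ref{lem:satellite} show that $K_i$ is $n$-negative.

Let $n=0$. If $b$ is omitted from the surgery diagram of $M(K_i)$, then by (L1) the result is $(S^1\times S^2)\#S^3_1(J_i)$. This bounds the boundary connected sum of $S^1\times B^3$ and a contractible manifold. The curve $b$ is null-homologous in the boundary, and its framing there is $0-\lk(a,b)^2=-1$. Attaching a 2-handle along $b$ gives a manifold with boundary $M(K_i)$, fundamental group $\Z$ generated by the meridian, and intersection form $\langle-1\rangle$. This is a $0$-negaton.
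\end{proof}

\subsection{A cube of negatons}
Suppose that the $K_i$ are dependent in $\cC/(\cB_{n+1}+\cC(f))$. Then there is an $(n+1)$-bipolar knot
\[
K=(\#_{i=1}^ra_iK_i)\#L_1\#\cdots\#L_k
\]
such that $a_r\ne0$ and $f$ divides none of the polynomials $h_s:=h_{L_s}$. Adding an unknot if necessary, we assume $k\ge1$. Let $V^-$ be an $(n+1)$-negaton and $V^+$ an $(n+1)$-positon for $K$.

Let $C$ be the standard cobordism whose boundary consists of $-M(K)$, the manifolds $M(L_s)$, and $|a_i|$ copies of $\operatorname{sgn}(a_i)M(K_i)$ for each $i$ \cite[p.~113]{COT2}. It satisfies $\chi(C)=0$, the group $H_1(C)\cong\Z$ is generated by the common class of the meridians, and $H_2(C)$ is carried by the boundary. For $v\in\{0,1\}^k$, put $|v|:=\sum_sv_s$ and
\[
X_v:=\begin{cases}V^-\cup_{M(K)}C&\text{if $|v|$ is even,}\\-(V^+\cup_{M(K)}C)&\text{if $|v|$ is odd.}\end{cases}
\]
Whenever $v$ and $v'$ differ only in the $s$th coordinate, glue $X_v$ to $X_{v'}$ by the identity map of $M(L_s)$. Call the resulting connected manifold $X$. The abelianizations $\pi_1(X_v)\to\Z$ agree on the $M(L_s)$, so they extend to a map $\epsilon\colon\pi_1(X)\to\Z$. Let $S_1,\ldots,S_\nu$ be the surfaces of Definition~\ref{def:bipolar} in all copies of $V^-$ and $-V^+$. They have square $-1$, and $\chi(X)=\nu=-\sign(X)$.

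Index the components of $\partial X$ by a set $I$. The component $j\in I$ lies in some $X_{v(j)}$ and is a copy of $e(j)M(K_{i(j)})$, where
\begin{equation}\label{eq:sign}
e(j)=(-1)^{|v(j)|}\operatorname{sgn}(a_{i(j)}).
\end{equation}
We call $i(j)$ the \emph{level} of $j$, and we put $I_\pm:=\{j\mid e(j)=\pm1\}$. Since $k\ge1$, the sets $I_+$ and $I_-$ have equally many elements of each level.

Write $A:=H_1(\partial X;\Lambda)=\bigoplus_{j\in I}A_j=A_+\oplus A_-$ accordingly, and let $\alpha_j,\eta_j\in A_j$ be the classes of $\alpha,\eta$. The Blanchfield form $\Bl\colon A\times A\to\Q(t)/\Lambda$ is nonsingular and linear in the first variable, and the $A_j$ are mutually orthogonal. Let
\[
P:=\Ker\{A\to H_1(X;\Lambda)\}.
\]
By a \emph{capping} of $X$ we mean a manifold $X'$ obtained by attaching the manifolds $\mp W$ of Lemma~\ref{lem:slice} to some, possibly none, of the components of $\partial X$. The map $\epsilon$ extends over $X'$, and $\chi(X')=\nu=-\sign(X')$. The module $H_1(X';\Lambda)$ is the quotient of $H_1(X;\Lambda)$ by the classes $\alpha_j$ of the capped components.

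The next lemma adapts a standard argument of \cite{COT1,CHL}.

\begin{lemma}\label{lem:linking}
Let $X'$ be a capping, and let $\phi\colon\pi_1(X')\to\Gamma$ be a map to a PTFA group through which $\epsilon$ factors.
\begin{enumerate}
\item $H_1(X';\cK)=0$ and $\dim H_2(X';\cK)=\nu$.
\item Suppose that $\phi$ is trivial on every $S_l$. Then the $S_l$ form a basis of $H_2(X';\cK)$ whose intersection matrix is minus the identity. If $u$ and $u'$ are disjoint $1$-cycles in $\partial X'$ over $\Q\Gamma$ which vanish in $H_1(X';\Q\Gamma)$, then their equivariant linking number $\lk(u,u')\in\cK$ lies in $\Q\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fact (R1) applies to each $X_v$, each cap, and each zero surgery. By the Mayer--Vietoris sequence, $H_0(X';\cK)=H_1(X';\cK)=0$. As $\partial X'$ is $\cK$-acyclic, duality gives $H_3(X';\cK)=H_4(X';\cK)=0$. So $\dim H_2(X';\cK)=\chi(X')=\nu$.

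In (2), the $S_l$ lift to the $\Gamma$-cover and are disjoint and embedded, so the first claim follows from (1). Let $y,y'$ be 2-chains in $X'$ over $\Q\Gamma$ bounded by $u,u'$. Subtracting 2-chains in $\partial X'$ over $\cK$ with the same boundaries gives classes $z,z'\in H_2(X';\cK)$ with $z\cdot z'=y\cdot y'\pm\lk(u,u')$. Since $z\cdot S_l=y\cdot S_l\in\Q\Gamma$, the class $z$ is a $\Q\Gamma$-linear combination of the $S_l$, and so is $z'$. Thus both $z\cdot z'$ and $y\cdot y'$ lie in $\Q\Gamma$.
\end{proof}

Taking $X'=X$ and $\phi=\epsilon$ shows that $P\subset P^\perp$.

For $x\in P^\perp$, put
\[
I(x):=\{j\in I\mid\Bl(\alpha_j,x)\ne0\},
\]
and let $X(x)$ be the capping of $X$ along all components not in $I(x)$. The map $\Bl(-,x)$ is defined on $A/P\subset H_1(X;\Lambda)$. It extends over $H_1(X;\Lambda)$ because $\Q(t)/\Lambda$ is an injective $\Lambda$-module. Any extension descends to a map
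\[
\psi_x\colon H_1(X(x);\Lambda)\to\Q(t)/\Lambda .
\]

\subsection{Two constraints on $P^\perp$}
The first constraint is topological. The induction in its proof follows the method of Cochran, Harvey, and Leidy \cite{CHL}.

\begin{proposition}\label{prop:rho}
For every $x\in P^\perp$,
\[
\sum_{j\in I(x)\cap I_+}(\kappa\,i(j)-c)\le\sum_{j\in I(x)\cap I_-}(\kappa\,i(j)+c).
\]
\end{proposition}

\begin{proof}
Let $\pi:=\pi_1(X(x))$ and $\pi^1:=\Ker\epsilon$. Let $\pi^2$ be the kernel of
\[
\pi^1\longrightarrow H_1(\pi^1;\Q)=H_1(X(x);\Lambda)\xrightarrow{\ \psi_x\ }\Q(t)/\Lambda,
\]
and let $\pi^{q+1}:=\Ker\{\pi^q\to H_1(\pi^q;\Q)\}$ for $q\ge2$. These subgroups are normal in $\pi$, and their successive quotients are torsion-free abelian. So $\pi/\pi^q$ is PTFA and $\pi^{(q)}\subset\pi^q$. In particular, $\pi\to\pi/\pi^q$ is trivial on the surfaces $S_l$ when $q\le n+1$.

Fix $j\in I(x)$. The $j$th boundary component contains nested knot exteriors $E_1\supset\cdots\supset E_{n'}$, where $E_q$ is the exterior of $Q^{n'-q}(J_{i(j)})$. Let $\mu_q$ be the meridian of $E_q$. We claim that
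\[
\mu_q\in\pi^q\sm\pi^{q+1}\qquad(1\le q\le n').
\]
For $q=1$ this holds because $\mu_1=\alpha_j$ and $j\in I(x)$.

Suppose that it holds for $q$, and put $\Gamma:=\pi/\pi^{q+1}$. Since $\mu_q$ normally generates $\pi_1(E_q)$, this group maps into $\pi^q$ and its commutator subgroup maps into $\pi^{q+1}$. Its image in $\Gamma$ is therefore the infinite cyclic group generated by $\mu_q$. Let $q<n'$. The curve $\mu_{q+1}$ is null-homologous in $E_q$, so $\mu_{q+1}\in\pi^{q+1}$. If it were in $\pi^{q+2}$, it would vanish in $H_1(X(x);\Q\Gamma)$. By Lemma~\ref{lem:linking}, its linking number with a parallel copy would then lie in $\Q\Gamma$.

We can compute this linking number inside $E_q$. It equals $\ell(\mu_q)$, where $\ell\in\Q(t)$ represents the classical Blanchfield pairing of $\mu_{q+1}$ with itself. Since $\mu_{q+1}$ generates the nonzero rational Alexander module of $E_q$, nonsingularity gives $\ell\notin\Lambda$. But $\Q\Gamma$ is free over $\Q[\mu_q^{\pm1}]$ on a basis containing $1$, so $\Q(\mu_q)\cap\Q\Gamma=\Q[\mu_q^{\pm1}]$. This contradiction proves the claim.

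Now let $\phi\colon\pi\to\pi/\pi^{n'+1}$ be the quotient map. It has infinite cyclic image on $E_{n'}$. By (R4) and the choice of $c$, the invariant $\rho_j:=\rho(M(K_{i(j)}),\phi)$ of the $j$th component satisfies $|\rho_j-\rho_0(J_{i(j)})|\le c$. By (R2),
\[
\sum_{j\in I(x)}e(j)\rho_j=\sign^{(2)}(X(x))+\nu .
\]
If $n\ge1$, then $n'=n$ and $\phi$ is trivial on the $S_l$. The right side is then zero by Lemma~\ref{lem:linking}(2), and $|\rho_j-\kappa\,i(j)|\le c$. If $n=0$, the right side is nonnegative by Lemma~\ref{lem:linking}(1), and $|\rho_j+\kappa\,i(j)|\le c$. In both cases the stated inequality follows.
\end{proof}

The second constraint uses the smooth structure.

\begin{proposition}\label{prop:smooth}
$P^\perp\cap A_+=0$.
\end{proposition}

\begin{proof}
Suppose that $0\ne x\in P^\perp\cap A_+$. Then $I(x)\subset I_+$. Since $\kappa>c$, Proposition~\ref{prop:rho} forces $I(x)=\emptyset$, so $X(x)$ is closed. Remove the interior of the copy of $F(D)$ from every cap. This leaves a connected smooth manifold $Z$ with $\partial Z=\bigsqcup_{j\in I}M(e(j)D)$.

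We check the hypotheses of Theorem~\ref{thm:smooth} for $S:=\bigcup_lS_l$. The map $\epsilon$ is trivial on $\partial Z$ because the meridians of $D$ are homotopic to the curves $\eta$, and it is trivial on $S$ because $n+1\ge1$. The module $H_1(Z;\Lambda)\cong H_1(X(x);\Lambda)$ is torsion by Lemma~\ref{lem:linking}(1). Also $S\cdot S=-\nu=\sign(Z)=-\chi(Z)$.

It remains to see that $S$ is dual to $w_2(Z)$. The union of $C$ with the smooth parts of its caps has $H_1\cong\Z$ and trivial intersection form, so it is spin. The complement $Z_0\subset Z$ of the copies of $V^-$ and $-V^+$ consists of copies of this manifold, with alternating orientations, glued by identity maps. So $Z_0$ is spin too. Since $H_1(M(K);\Z_2)\to H_1(V^\pm;\Z_2)$ is injective, $H_2(Z;\Z_2)$ is generated by $H_2(Z_0;\Z_2)$ and the $S_l$. Both $w_2(Z)$ and intersection with $S$ vanish on the former and equal $1$ on each $S_l$, as required.

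Apply Theorem~\ref{thm:smooth} to $\psi_x$. Its value on the meridian of the $j$th boundary component is $\Bl(\eta_j,x)$, up to a unit. This is zero for $j\in I_-$. It is nonzero for some $j\in I_+$, because $x\ne0$ is orthogonal to all $\alpha_j$, and the $\alpha_j$ and $\eta_j$ generate $A$. By Lemma~\ref{lem:D}, the first sum in \eqref{eq:smooth} is negative and the second is zero. This is a contradiction.
\end{proof}

\subsection{Completion of the proof}
All dimensions here are over $\Q$. By Proposition~\ref{prop:smooth}, $P^\perp$ projects injectively to $A_-$, so $\dim P^\perp\le\dim A_-=\frac12\dim A$. On the other hand, $P\subset P^\perp$ and $\dim P+\dim P^\perp=\dim A$. Hence $P=P^\perp$, and $P$ is the graph of a $\Lambda$-homomorphism $g\colon A_-\to A_+$. An element of $A_+$ orthogonal to $g(A_-)$ lies in $P^\perp\cap A_+=0$, so $g$ is onto.

Say that $j'\in I_-$ \emph{reaches} $j\in I_+$ if $\Bl(\alpha_j,g(A_{j'}))\ne0$. Since $g$ is onto and $\alpha_j\ne0$, every $j\in I_+$ is reached by some $j'$.

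Suppose that $j'$ reaches an index of the top level $r$. A rational vector space is not a finite union of proper subspaces, so there is $y\in A_{j'}$ with $\Bl(\alpha_j,g(y))\ne0$ for all $j$ reached by $j'$. Proposition~\ref{prop:rho} for $x=y+g(y)$ gives
\[
\sum_{j\text{ reached by }j'}(\kappa\,i(j)-c)\le\kappa\,i(j')+c.
\]
As $\kappa>3c$ and $i(j')\le r$, it follows that $j'$ has level $r$ and reaches exactly one index. The sets $I_+$ and $I_-$ have equally many elements of level $r$. Therefore each $j\in I_+$ of level $r$ is reached by exactly one $j'\in I_-$, and this $j'$ has level $r$. Fix such a pair $j,j'$.

We claim that $v(j)=v(j')$. Suppose instead that they differ in the $s$th coordinate. The copies of $M(L_s)$ cut $X$ into two halves, one containing the component $j$ and the other containing $j'$. The annihilator of $\alpha_j$ is $(f)$, and $f$ does not divide $\bar h_s$, so $\bar h_s\alpha_j\ne0$. Hence there is $y\in A_-$ with
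\[
\Bl(\alpha_j,h_sg(y))=\Bl(\bar h_s\alpha_j,g(y))\ne0.
\]
We may take $y$ in a single summand of $A_-$. The index of that summand reaches $j$, so $y\in A_{j'}$.

Write $y+g(y)=x+x'$, where $x$ and $x'$ are supported on the halves containing $j$ and $j'$, respectively. Then $x\in A_+$, and $h_sx\ne0$ by the last display. Since $x+x'\in P$, the Mayer--Vietoris sequence shows that the image of $x$ in the Alexander module of its half comes from the copies of $H_1(M(L_s);\Lambda)$. These are annihilated by $h_s$. Thus $0\ne h_sx\in P\cap A_+$, contrary to Proposition~\ref{prop:smooth}. This proves the claim.

So $j$ and $j'$ have the same vertex and the same level, and \eqref{eq:sign} gives $e(j)=e(j')$. This is impossible, since $j\in I_+$ and $j'\in I_-$. The proof of Theorem~\ref{thm:main} is complete. \qed

\end{document}
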